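# THE NIL-TERM IN THE ALGEBRAIC $K$-THEORY OF SPACES, WITHOUT THE PROJECTIVE LINE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the theorem of Klein and Williams which expresses the nil-terms of the algebraic $K$-theory of spaces through homotopically nilpotent endomorphisms. The proof compares the two telescopes generated by a pair of parallel maps. From $K$-theory it needs only the additivity, fibration, approximation and cofinality theorems.

## 1. Introduction

The "fundamental theorem" of [H$_+$] is a splitting

$$A^{fd}(X\times S^1)\simeq A^{fd}(X)\times \mathcal BA^{fd}(X)\times N_-A^{fd}(X)\times N_+A^{fd}(X)$$

for the finitely dominated version of Waldhausen's functor. Klein and Williams [KW] described the last two factors, which are equivalent to each other, in terms of nilpotent endomorphisms. We prove their result directly.

Fix a connected based space $X$, and write $G$ for the realization of the Kan loop group of its singular complex. Let $\mathbb N$ be the free monoid on a generator $t$. For $M=G$ or $M=G\times\mathbb N$, let $\mathbb C_{fd}(M)$ be the category of finitely dominated based free $M$-complexes. Then $A^{fd}(X)=K(\mathbb C_{fd}(G))$, and $N_+A^{fd}(X)$ is the homotopy fiber of the map

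$$\epsilon\colon K(\mathbb C_{fd}(G\times\mathbb N))\to K(\mathbb C_{fd}(G))$$

induced by $Z\mapsto Z/\mathbb N$ (see Remark 2.1).

The category $\mathrm{nil}_{fd}(X)$ consists of the pairs $(Y,f)$, where $Y\in\mathbb C_{fd}(G)$ and $f$ is a self-map of $Y$ with an equivariantly null homotopic iterate. Morphisms commute strictly with the self-maps. Cofibrations and weak equivalences are tested on $Y$. Forgetting $f$ gives a map $K(\mathrm{nil}_{fd}(X))\to A^{fd}(X)$, with homotopy fiber $\widetilde K^{fd}(\mathrm{nil}(X))$.

**Main Theorem** (Klein–Williams). *There is a chain of homotopy equivalences, natural in $X$,*

$$\widetilde K^{fd}(\mathrm{nil}(X))\quad\simeq\quad\Omega N_+A^{fd}(X).$$

The proof uses *blocks*, that is, pairs of maps $a,b\colon B_0\rightrightarrows B_1$ of finite $G$-complexes. Gluing copies of $B_1$ end to end gives a $(G\times\mathbb N)$-complex $LB$, and gluing in the opposite direction gives another one, $RB$. There are three steps.

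1. By additivity, the $K$-theory of blocks is two copies of that of finite $G$-complexes.
2. Every finite $(G\times\mathbb N)$-complex is equivalent to some $LB$, by a count of cells.
3. The blocks with $LB$ contractible correspond under $R$ to nilpotent endomorphisms.

*Remark (earlier work).* The proof in [KW] follows Quillen's argument for rings [Gr]. It rests on the $K$-theory of the non-linear projective line, through [H$_+$, §4, 7.5, 7.6]. Land and Tamme [LT, 4.5, 4.7] obtain a version for tensor algebras over ring spectra from their theory of pushouts, and Kirstein and Kremer [KK, Theorem B] extend it to stable $\infty$-categories. Those results are more general than ours, as they allow twists and arbitrary localizing invariants. To reach the Main Theorem from them, one must also compare $\mathrm{nil}_{fd}(X)$ with a stable $\infty$-category. The proof below needs neither the projective line nor the theory of pushouts, and it stays among $G$-spaces.

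The underlying ideas are older. Blocks are a non-linear form of Waldhausen's Mayer–Vietoris presentations [W2], which Schwänzl and Staffeldt [SS] combined with the approximation theorem to study free products of rings. The oriented fiber products of [LT] play a similar part. Step 2 is a geometric form of Higman's linearization trick, in the spirit of Ranicki's combinatorial transversality [R]. The contribution here is to carry out this strategy directly for spaces, where it comes down to two applications of the approximation theorem to a single category.

## 2. Preliminaries

Spaces are compactly generated. Maps and homotopies are based and equivariant. A *cofibration* of $M$-spaces is a map obtained by attaching cells $D^n\times M$, in any order, as in [KW, §1]. We call $Y$ an *$M$-complex* if $*\to Y$ is a cofibration. It is *finitely dominated* if it is a homotopy retract of a finite $M$-complex. A *weak equivalence* is a weak homotopy equivalence of underlying spaces.

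We use three standard facts freely: the gluing lemma; that a weak equivalence of $M$-complexes is an equivariant homotopy equivalence; and that a map from a finite complex lands in a finite subcomplex.

*Remark* 2.1. In [KW, §5] the source of $\epsilon$ is written as the $K$-theory of a category of diagrams $Z_-\to Z\leftarrow Z_+$. There $Z_+(t^{-1})\to Z$ is a cofibration and a weak equivalence, weak equivalences are tested on $Z_+$, and $\epsilon$ is $Z/\mathbb Z$. This gives the same nil-term. Indeed, $Z_+\mapsto(*,Z_+(t^{-1}),Z_+)$ is inverse, up to natural weak equivalence, to the projection onto $Z_+$, and $Z_+(t^{-1})/\mathbb Z=Z_+/\mathbb N$.

**Lemma 2.2.** *A self-map $f$ of $Y\in\mathbb C_{fd}(G)$ is homotopically nilpotent if and only if its mapping telescope is contractible.*

*Proof.* If $f^k\simeq *$, each finite stage of the telescope is null homotopic in a later one. Conversely, let $r\colon F\to Y$ be a domination with $F$ finite. A null homotopy of $r$ in the telescope lies in a finite stage, so $f^kr\simeq *$ for some $k$. Hence $f^k\simeq *$. □

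Telescopes commute with pushouts, so $\mathrm{nil}_{fd}(X)$ is closed under cobase change along cofibrations. It is therefore a category with cofibrations and weak equivalences.

**Results from $K$-theory.** Write $K(\mathcal C)=\Omega|h\mathcal S.\mathcal C|$. In each category below, the reduced mapping cylinder is a cylinder functor, and the cylinder and saturation axioms hold. For such categories we have the following theorems.

* *Additivity* [W, 1.3.2, 1.4.2]. A cofibration sequence of exact functors $F'\rightarrowtail F\twoheadrightarrow F''$ gives $F\simeq F'\vee F''$ on $K$-theory. In particular, suspension induces a homotopy equivalence [W, 1.6.2].
* *Fibration* [W, 1.6.4]. Let $w\supset h$ be a second class of weak equivalences which satisfies the extension axiom. Let $\mathcal C^w$ consist of the objects $C$ with $*\to C$ in $w$. Then $K(\mathcal C^w)\to K(\mathcal C)\to K(\mathcal C,w)$ is a homotopy fiber sequence.
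* *Approximation* [W, 1.6.7]. Let $F$ be an exact functor which reflects weak equivalences. Suppose every map $FC\to Z$ factors as $FC\to FC'\xrightarrow{\sim}Z$, with the first map induced by a cofibration $C\rightarrowtail C'$. Then $F$ induces a homotopy equivalence on $K$-theory.
* *Cofinality* [TT, 1.10.1]. Let $K_0(\mathcal C)\to\Gamma$ be a surjection of abelian groups, and let $\mathcal C'$ consist of the objects whose class maps to zero. Then $K(\mathcal C')\to K(\mathcal C)\to\Gamma$ is a homotopy fiber sequence, with $\Gamma$ discrete.

**Reduction to finite complexes.** Let $\mathbb F(M)$ be the category of finite $M$-complexes whose cells have dimension $\ge2$. Its cofibrations are given by attaching finitely many such cells. Its objects are simply connected, so its weak equivalences are the homology isomorphisms.

Let $\mathbb H(M)\subset\mathbb C_{fd}(M)$ be the full subcategory of complexes homotopy equivalent to an object of $\mathbb F(M)$. Let $\mathrm{nil}_{\mathbb H}(X)\subset\mathrm{nil}_{fd}(X)$ consist of the pairs $(Y,f)$ with $Y\in\mathbb H(G)$.

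**Lemma 2.3.** *A map $u\colon F\to Y$ with $F\in\mathbb F(M)$ and $Y\in\mathbb H(M)$ factors as a cofibration of $\mathbb F(M)$ followed by a weak equivalence.*

*Proof.* Choose a homotopy equivalence $p\colon F'\to Y$ with $F'\in\mathbb F(M)$, a map $v\colon F\to F'$, and a homotopy $u\simeq pv$. These give a factorization through the mapping cylinder of $v$. □

Together with the gluing lemma, this shows that $\mathbb H(M)$ is closed under cobase change along cofibrations. By approximation, $K(\mathbb F(M))\simeq K(\mathbb H(M))$.

**Lemma 2.4.** *The inclusions induce homotopy equivalences*

$$\begin{aligned}\Omega\operatorname{hofib}\big(K(\mathbb F(G\times\mathbb N))\xrightarrow{\epsilon}K(\mathbb F(G))\big)&\simeq\Omega N_+A^{fd}(X),\\ \operatorname{hofib}\big(K(\mathrm{nil}_{\mathbb H}(X))\to K(\mathbb H(G))\big)&\simeq\widetilde K^{fd}(\mathrm{nil}(X)).\end{aligned}$$

*Proof.* This is the usual finiteness obstruction argument (cf. [T]). Call $Y\in\mathbb C_{fd}(M)$ *stably finite* if $\Sigma^kY\in\mathbb H(M)$ for some $k$. By the Puppe sequence, if two terms of a cofibration sequence are stably finite, so is the third. Every $Y$ has a *complement* $C$, meaning that $Y\vee C$ is stably finite. Indeed, if $Y\to F$ has a left homotopy inverse and $F$ is finite, its mapping cone $C$ satisfies $\Sigma^2F\simeq\Sigma^2(Y\vee C)$.

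Let $\Gamma(M)$ be the monoid of homotopy types in $\mathbb C_{fd}(M)$ under wedge, modulo the submonoid of stably finite ones. It is a group, and $[Y]=0$ exactly when $Y$ is stably finite. Given $Y'\rightarrowtail Y\twoheadrightarrow Y''$, choose complements $C',C''$ of $Y',Y''$. Then $Y\vee C'\vee C''$ is an extension of stably finite objects, so $[Y]=[Y']+[Y'']$. We obtain surjections $K_0(\mathbb C_{fd}(M))\to\Gamma(M)$ and $K_0(\mathrm{nil}_{fd}(X))\to\Gamma(G)$.

In either category, the stably finite objects form the increasing union of the subcategories $\mathcal C_k$ defined by $\Sigma^kY\in\mathbb H(M)$. The inclusion $\mathcal C_0\subset\mathcal C_k$ is an equivalence on $K$-theory, since both of its composites with $\Sigma^k\colon\mathcal C_k\to\mathcal C_0$ are. So cofinality gives homotopy fiber sequences

$$K(\mathbb H(M))\to K(\mathbb C_{fd}(M))\to\Gamma(M),\qquad K(\mathrm{nil}_{\mathbb H}(X))\to K(\mathrm{nil}_{fd}(X))\to\Gamma(G).$$

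Looping the first sequence gives the first assertion. Mapping the second sequence to the first, with $M=G$, gives the other. □

## 3. Blocks

A *block* is a diagram $B=(a,b\colon B_0\rightrightarrows B_1)$ of based $G$-spaces. Morphisms are maps of diagrams, and weak equivalences are defined termwise. The functors $B\mapsto B_0$ and $B\mapsto B_1$ have left adjoints

$$P_0Y=(Y\rightrightarrows Y\vee Y),\qquad P_1Y=(*\rightrightarrows Y).$$

A morphism $B\to B'$ is a *cofibration* if both

$$B_0\to B_0'\qquad\text{and}\qquad B_1\cup_{B_0\vee B_0}(B_0'\vee B_0')\to B_1'$$

are given by attaching finitely many $G$-cells of dimension $\geq 2$. Equivalently, $B'$ is obtained from $B$ by attaching finitely many images of such cells under $P_0$ and $P_1$.

Let $\mathbb B$ be the category of blocks $B$ for which $*\to B$ is a cofibration. Thus $B_0\in\mathbb F(G)$, and $(a,b)\colon B_0\vee B_0\to B_1$ is a cofibration of $\mathbb F(G)$. With pushouts and cylinders formed termwise, $\mathbb B$ is a category with cofibrations and weak equivalences.

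**Lemma 3.1.** *Let $B\in\mathbb B$, and let $E$ be a block with $E_0,E_1\in\mathbb H(G)$. Any map $B\to E$ factors as a cofibration $B\rightarrowtail B'$ of $\mathbb B$ followed by a weak equivalence.*

*Proof.* Apply 2.3 to $B_0\to E_0$ to get $B_0'$. Apply it again to $B_1\cup_{B_0\vee B_0}(B_0'\vee B_0')\to E_1$ to get $B_1'$. □

For any block $B$, define $LB$ as the colimit of

$$B_1\xleftarrow{\ b\ }B_0\xrightarrow{\ a\ }B_1\xleftarrow{\ b\ }B_0\xrightarrow{\ a\ }B_1\xleftarrow{\ b\ }\cdots.$$

For $k\ge0$, let $j_k\colon B_1\to LB$ be the map from the $k$-th copy, so that $j_kb=j_{k+1}a$. The rule $tj_k=j_{k+1}$ makes $LB$ a $(G\times\mathbb N)$-space. Define $RB$ in the same way, with $a$ and $b$ interchanged. For any based $(G\times\mathbb N)$-space $Z$ we have

$$\begin{aligned}\hom(LB,Z)&=\hom\big(B,\ (1,t\colon Z\rightrightarrows Z)\big),\\ \hom(RB,Z)&=\hom\big(B,\ (t,1\colon Z\rightrightarrows Z)\big).\end{aligned}\tag{1}$$

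Let $L_kB$ be the colimit of the part of the diagram ending at the $k$-th copy of $B_1$. Then $L_kB\to L_{k+1}B$ is a cobase change of $a$. By the gluing lemma,

$$L\text{ preserves weak equivalences between blocks in which }a\text{ is a cofibration.}\tag{2}$$

By (1), $L$ preserves colimits and takes both $P_0Y$ and $P_1Y$ to the free $\mathbb N$-space $\bigvee_{k\ge0}Y$. So it takes cells to cells. The same holds for $R$, and we have exact functors

$$L,R\colon\mathbb B\to\mathbb F(G\times\mathbb N).$$

**Proposition 3.2.** *The functor $B\mapsto(B_0,\epsilon LB)$ induces a homotopy equivalence*

$$K(\mathbb B)\simeq K(\mathbb F(G))\times K(\mathbb F(G)).$$

*Proof.* Put $QB=B_1/(B_0\vee B_0)$. By the definition of the cofibrations,

$$P_0B_0\rightarrowtail B\twoheadrightarrow P_1QB$$

is a cofibration sequence of exact functors. By additivity, $(Y,Y')\mapsto P_0Y\vee P_1Y'$ is an equivalence on $K$-theory, with inverse $B\mapsto(B_0,QB)$. Its composite with the functor in the statement is the shear $(Y,Y')\mapsto(Y,Y\vee Y')$, which is also an equivalence on $K$-theory. □

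## 4. The two telescopes

Let $w$ be the class of morphisms of $\mathbb B$ which $L$ takes to weak equivalences. It satisfies the extension axiom, by the five lemma in homology. The subcategory $\mathbb B^w$ consists of the blocks with $LB$ contractible.

**Proposition 4.1.** *The functor $L$ induces a homotopy equivalence $K(\mathbb B,w)\simeq K(\mathbb F(G\times\mathbb N))$.*

*Proof.* We apply the approximation theorem. By the definition of $w$, the functor $L$ reflects weak equivalences. Let $x\colon LB\to Z$ be a map with $Z\in\mathbb F(G\times\mathbb N)$.

List the cells of $Z$ as $e_1,\dots,e_r$ in order of attachment. As a $G$-complex, $Z$ has cells $t^ke_i$ with $k\ge0$. By compactness there is an integer $c\geq 0$ such that, for each $i$, the boundary of the $G$-cell $e_i$ meets only cells $t^le_j$ with $j<i$ and $l\le c$.

Give $t^ke_i$ the *weight* $k+ci$. Its boundary meets only cells of weight at most $k+c+c(i-1)=k+ci$. So the basepoint and the cells of weight $\le n$ form a finite $G$-subcomplex $Z_n$. These subcomplexes exhaust $Z$, and $tZ_n\subset Z_{n+1}$.

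For $n\ge cr$, consider the block

$$E=(\text{inclusion},\ t\colon Z_n\rightrightarrows Z_{n+1}).$$

We claim that the map $LE\to Z$ given by (1) is an isomorphism. Indeed, $L_0E=Z_{n+1}$, and $L_kE$ is obtained from $L_{k-1}E$ by attaching a copy of the cells of weight $n+1$. Since $n\ge cr$, the map $t^k$ carries these cells bijectively to the cells of weight $n+1+k$, compatibly with characteristic maps. Hence $L_kE\cong Z_{n+1+k}$ by induction, which proves the claim.

By (1), $x$ corresponds to a map $B\to(1,t\colon Z\rightrightarrows Z)$. As $B_0$ and $B_1$ are finite, this map lands in $E$ when $n$ is large. Factor it as $B\rightarrowtail B'\xrightarrow{\sim}E$ using 3.1. Then $x$ is the composite

$$LB\to LB'\to LE\cong Z,$$

and the second map is a weak equivalence by (2). □

**Identification of the acyclic blocks.** The next lemma is the analogue of a fact about matrices: $b-ta$ is invertible over a polynomial ring exactly when $b$ is invertible and $ab^{-1}$ is nilpotent.

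**Lemma 4.2.** *Let $B\in\mathbb B$.*

(i) *If $LB$ is contractible, then $b$ is a weak equivalence.*

(ii) *If $b$ is a weak equivalence, so is $j_0\colon B_1\to RB$. In this case $LB$ is contractible if and only if the $G$-map $t\colon RB\to RB$ is homotopically nilpotent.*

*Proof.* (i) Splitting off the initial copy of $B_1$ shows that $t\colon LB\to LB$ is a cobase change of $b$. So if $LB$ is contractible, then $B_1/bB_0\cong LB/tLB$ is acyclic. Thus $b$ is a homology isomorphism of simply connected spaces.

(ii) Choose a homotopy inverse $b^{-1}$ and put $g=ab^{-1}\colon B_1\to B_1$. The space $RB$ is built from the initial copy of $B_1$ by successive cobase changes of $b$, so $j_0$ is a weak equivalence. In $RB$ we have $j_0a=tj_0b$, and hence $j_0g\simeq tj_0$. So $t$ is homotopically nilpotent if and only if $g$ is.

Likewise, $L_kB$ is built from its *last* copy of $B_1$ by $k$ cobase changes of $b$, so $j_k\colon B_1\to L_kB$ is a weak equivalence. The relation $j_kb=j_{k+1}a$ gives $j_k\simeq j_{k+1}g$ in $L_{k+1}B$. Therefore $LB$ is homotopy equivalent to the mapping telescope of $g$. Now apply 2.2. □

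It follows that $B\mapsto(RB,t)$ is an exact functor $\mathbb B^w\to\mathrm{nil}_{\mathbb H}(X)$, and that on $\mathbb B^w$ there are natural weak equivalences

$$B_0\xrightarrow{\ b\ }B_1\xrightarrow{\ j_0\ }RB.\tag{3}$$

**Proposition 4.3.** *The functor $R$ induces a homotopy equivalence $K(\mathbb B^w)\simeq K(\mathrm{nil}_{\mathbb H}(X))$.*

*Proof.* We apply the approximation theorem again. By (3), $R$ reflects weak equivalences.

Let $x\colon(RB,t)\to(Y,f)$ be a morphism. By (1), it corresponds to a map from $B$ to the block $E=(f,1\colon Y\rightrightarrows Y)$. Factor this map as $B\rightarrowtail B'\xrightarrow{\sim}E$ using 3.1. Then $x$ factors as $RB\to RB'\to Y$.

The map $b$ of $B'$ is a weak equivalence, because that of $E$ is the identity. By 4.2(ii), $B_1'\to RB'$ is a weak equivalence. So is the composite $B_1'\to RB'\to Y$, and hence so is $RB'\to Y$. This last map intertwines $t$ and $f$, so $t$ is homotopically nilpotent on $RB'$. By 4.2(ii) again, $B'$ lies in $\mathbb B^w$. □

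## 5. Proof of the main theorem

Consider the strictly commutative square

$$\begin{array}{ccc}
K(\mathbb B)&\xrightarrow{\quad L\quad}&K(\mathbb F(G\times\mathbb N))\\[3pt]
{\scriptstyle(B_0,\ \epsilon LB)}\big\downarrow&&\big\downarrow{\scriptstyle\epsilon}\\[3pt]
K(\mathbb F(G))\times K(\mathbb F(G))&\xrightarrow{\ \ \mathrm{pr}_2\ \ }&K(\mathbb F(G)).
\end{array}$$

We compute its total homotopy fiber $T$ in two ways.

First take fibers vertically. The left map is a homotopy equivalence by 3.2, so $T$ is the loop space of the homotopy fiber of $\epsilon$. By 2.4,

$$T\simeq\Omega N_+A^{fd}(X).$$

Now take fibers horizontally. By the fibration theorem and 4.1, the homotopy fiber of the top map is $K(\mathbb B^w)$. That of the bottom map is $K(\mathbb F(G))$, and the map between them is induced by $B\mapsto B_0$. By 4.3 and the natural weak equivalence (3), this map is identified with the forgetful map $K(\mathrm{nil}_{\mathbb H}(X))\to K(\mathbb H(G))$. By 2.4,

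$$T\simeq\widetilde K^{fd}(\mathrm{nil}(X)).$$

It remains to check naturality. The maps above come from the inclusions, the forgetful functor, and the functors $L$, $R$, $\epsilon$ and $B\mapsto B_0$. The homotopies come from (3) and from the natural map $*\to B$. All of these commute, up to canonical isomorphism, with induction along the homomorphism $G\to G'$ given by a based map $X\to X'$. The choices of weights and factorizations served only to show that these maps are equivalences. So the chain

$$\widetilde K^{fd}(\mathrm{nil}(X))\ \simeq\ T\ \simeq\ \Omega N_+A^{fd}(X)$$

is natural in $X$. □

## References

[Gr] Grayson, D.: Higher algebraic $K$-theory II (after Daniel Quillen). Lecture Notes in Math. 551, Springer, 1976, 217–240.

[H$_+$] Hüttemann, T., Klein, J. R., Vogell, W., Waldhausen, F., Williams, B.: The "fundamental theorem" for the algebraic $K$-theory of spaces. I. J. Pure Appl. Algebra 160 (2001), 21–52.

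[KK] Kirstein, D., Kremer, C.: A twisted Bass–Heller–Swan decomposition for localising invariants. arXiv:2410.22877.

[KW] Klein, J. R., Williams, E. B.: The "fundamental theorem" for the algebraic $K$-theory of spaces. III. The nil-term. Proc. Amer. Math. Soc. 136 (2008), 3025–3033. arXiv:0705.0930.

[LT] Land, M., Tamme, G.: On the $K$-theory of pushouts. arXiv:2304.12812.

[R] Ranicki, A.: Algebraic and combinatorial codimension-1 transversality. arXiv:math/0308111.

[SS] Schwänzl, R., Staffeldt, R.: The approximation theorem and the $K$-theory of generalized free products. Trans. Amer. Math. Soc. 347 (1995), 3319–3345.

[T] Thomason, R. W.: The classification of triangulated subcategories. Compositio Math. 105 (1997), 1–27.

[TT] Thomason, R. W., Trobaugh, T.: Higher algebraic $K$-theory of schemes and of derived categories. The Grothendieck Festschrift III, Birkhäuser, 1990, 247–435.

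[W] Waldhausen, F.: Algebraic $K$-theory of spaces. Lecture Notes in Math. 1126, Springer, 1985, 318–419.

[W2] Waldhausen, F.: Algebraic $K$-theory of generalized free products, Parts 1 and 2. Ann. of Math. 108 (1978), 135–256.
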